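\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\title{Categorical traces and Kontsevich's Master Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Av}{\mathbb E}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\Akar}{\mathcal A^{\mathrm{kar}}}
\newcommand{\ttr}{\mathbb Tr}
\newcommand{\tr}{\operatorname{Trace}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\mul}{\mathrm{mul}}
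\newcommand{\del}{\mathrm{del}}

\begin{document}

\begin{abstract}
Kontsevich's Master Conjecture predicts that the finite fields $\FF_{p^n}$,
for fixed $p$ and all $n$, are described by one finite collection of complex
tensors. The functions on $\FF_{p^n}$ should form a summand of
$V^{\otimes n}$, and algebraic correspondences should act by transfer
matrices of lattice models. We show that the conjecture is false for every
prime $p$. Transfer matrices can be viewed as maps induced by intertwiners on
categorical traces in the sense of Ganter and Kapranov, and they have bounded
rank when an interval of tensor factors is cut out. We prove that in any model
of $\FF_{p^n}$ inside $V^{\otimes n}$ such ranks grow exponentially with $n$.
The disproof extends to super vector spaces. For ordinary $V$ it applies even
if the model is only required to count solutions of equations correctly.
\end{abstract}
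\maketitle
\pagestyle{plain}

\section{Introduction}

In this paper we disprove the Master Conjecture of
Kontsevich \cite{Ko} on lattice models for finite fields. By Dwork's theorem
\cite{Dw}, the number of $\FF_{p^n}$-points of a variety over $\FF_p$ is the
supertrace of the $n$th power of a single matrix. The conjecture proposes
that this matrix can be assembled from the equations of the variety out of
finitely many standard pieces.

\vskip .3cm

We first recall where the conjecture comes from. Let $M$ be a correspondence
from a variety $X$ over $\FF_p$ to itself. It induces an operator
$\phi_n(M)$ on the functions on $X(\FF_{p^n})$, and the numbers
\begin{equation}\label{two-Eqn}
  Z_M(n,m)=\tr\bigl(\phi_n(M)^m\bigr)
\end{equation}
are finite signed sums of exponentials in each of the two variables. The
partition function of a two-dimensional lattice model on the $n\times m$
torus has the same property. Kontsevich's \emph{two-dimensional Weil
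conjecture} says that \eqref{two-Eqn} is always such a partition function,
and it has analogs in all dimensions.

The \emph{Master Conjecture} is the structural statement from which all of
these would follow. It asks for a finite-dimensional complex vector space $V$
such that, for every $n$, the functions on $\FF_{p^n}$ form a summand of
$V^{\otimes n}$. The projector onto this summand and all algebraic
correspondences should be linear combinations of transfer matrices, with
weights independent of $n$. The precise statement is Conjecture
\ref{master-Conj} below. As evidence, Kontsevich uses Dwork's theory to
construct models in infinite-dimensional $p$-adic Banach spaces. He also
records a reason for doubt, related to the coefficients of cohomology
theories. To our knowledge the conjecture has remained open.

\vskip .3cm

A natural setting for traces with two indices was given by Ganter and Kapranov
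\cite{GK}. They attach a vector space $\ttr(A)$, the categorical trace, to a
$1$-endomorphism $A$ in a linear $2$-category. A second $1$-morphism $B$
commuting with $A$ acts on $\ttr(A)$, and the trace of this action is the
joint trace of $A$ and $B$. For non-invertible $1$-morphisms, see the last
section of \cite{Ko} and \cite{BN}. In the $2$-category of $2$-vector spaces,
a commuting pair is a lattice model, the action of $B$ on $\ttr(A^n)$ is its
transfer matrix, and the joint traces are its partition functions. The Master
Conjecture thus says that the sequence of fields $\FF_{p^n}$ is a summand of
a categorical character.

Our obstruction comes from the way a transfer matrix is defined. In the above
language, one moves $B$
across the $n$ copies of $A$, one at a time, and then closes it up. An
interval of these copies is therefore linked to the others only through two
copies of $B$. Hence the induced map has bounded rank across the cut,
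whatever the value of $n$. We call the largest of these ranks the
\emph{width} of the map. It does not depend on a basis of $V$, and it stays
bounded under the linear combinations that the conjecture allows.

\vskip .3cm

Our main result, Theorem \ref{main-Thm}, is that finite fields need
exponential width. For any summand of $V^{\otimes n}$ identified with the
functions on $\FF_{p^n}$, either its projector or one explicit polynomial
correspondence has width at least $c^n$ for large $n$. Here $c>1$ depends only
on $p$ and $\dim V$. It follows that \emph{the Master Conjecture is false for
every prime $p$}, even if it is only required for infinitely many $n$
(Corollary \ref{master-Cor}). It remains false if $V$ may be a super vector
space. For ordinary $V$ we also rule out models that satisfy no algebraic
relations a priori and merely give the right number of solutions for every
system of equations (Corollary \ref{count-Cor}).

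The proof compares two estimates. If the projector has small width, then by
varying only the tensor factors in a short interval one obtains a fairly
large space $W$ of functions. A map of small width from the $k$th to the
$l$th tensor power must then have a kernel on $W^{\otimes k}$ once $k/l$ is
large. On the other hand, we construct correspondences with $k/l$ arbitrarily
large that are injective on $W^{\otimes k}$ for \emph{every} $W$ whose
dimension is at most a small power of $p^n$.

\vskip .3cm

The closest earlier result that we know is the theorem of Khoussainov, Nies,
Rubin and Stephan \cite{KNRS} that no infinite integral domain can be
presented by finite automata. It also rests on cutting words in two, but it
concerns models in which ring elements are words. In the Master Conjecture,
field elements may be arbitrary vectors of $V^{\otimes n}$, and weights may
cancel. The bound on the width of a transfer matrix is familiar in physics as
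the area law for matrix product operators \cite{CPSV}. Our correspondence is
built on Nisan's pseudorandom generator \cite{Ni}, whose recursive structure
was applied to tensors of low rank by Forbes and Shpilka \cite{FS}.

\vskip .3cm

The arguments are elementary, except for some classical invariant theory in
Section \ref{count-Sec}. We do not decide the two-dimensional Weil conjecture
or its higher analogs, in which the lattice model may depend on $M$ in an
arbitrary way. We return to this in Section \ref{questions-Sec}.

\section{Background on correspondences}

\subsection{The category $\mC_p$}
Fix a prime $p$. Unless stated otherwise, vector spaces are complex and
finite-dimensional. A tensor functor is a symmetric monoidal functor with
invertible structure maps.

Following \cite{Ko}, let $\mC_p$ be the category whose objects are the
constructible sets over $\FF_p$, and in which $\Hom(X,Y)$ is the Grothendieck
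group of constructible sets over $X\times Y$. Composition is the fiber
product and the tensor product is the cartesian product. A map of varieties
defines a morphism by its graph. Every morphism $M\colon X\to Y$ has a
transpose $M^t\colon Y\to X$.

For $n\ge1$ there is a tensor functor $\phi_n$ from $\mC_p$ to vector spaces.
It takes $X$ to the space of functions on $X(\FF_{p^n})$, with its basis of
delta functions $\delta_x$. If $Z\to X\times Y$ has fibers $Z_{x,y}$, then
$$
  \phi_n(Z)\,\delta_x=\sum_y \#Z_{x,y}(\FF_{p^n})\,\delta_y .
$$
We write $E_n=\phi_n(\Aff^1)$, so that $\phi_n(\Aff^k)=E_n^{\otimes k}$. We
declare the delta functions to be orthonormal. Then $\phi_n(M^t)$ is the
adjoint of $\phi_n(M)$.

\subsection{Examples}\label{gates-Sec}
Only the following morphisms will be needed. In particular, it makes no
difference whether the groups $\Hom(X,Y)$ are tensored with $\mathbb Q$.

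\vskip .2cm

(a) Consider the diagonal, addition, multiplication and the map to the point:
$$
  \Delta\colon\Aff^1\to\Aff^2,\qquad \add,\ \mul\colon\Aff^2\to\Aff^1,
  \qquad \del\colon\Aff^1\to\Aff^0 .
$$
We call these four morphisms and their transposes the eight \emph{gates}.

\vskip .2cm

(b) Let $Q(x,\theta)$ be a nonzero polynomial over $\FF_p$ without constant
term, where $x\in\Aff^k$ and $\theta\in\Aff^{l-1}$. The equation
$z=Q(x,\theta)$ defines a morphism $f_Q\colon\Aff^k\to\Aff^l$ with
\begin{equation}\label{fQ-Eqn}
  \phi_n(f_Q)\,\delta_x=\sum_\theta\delta_{(\theta,\,Q(x,\theta))}.
\end{equation}
It is obtained from gates and permutations by tensor products and
compositions. Indeed, $\del^t$ creates a free variable, and the map
$(x,\theta)\mapsto(\theta,Q(x,\theta))$ is built from diagonals,
projections, sums and products.

\vskip .2cm

(c) A \emph{closed diagram} is a finite collection of gates, together with
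wires that match all outputs bijectively with all inputs, and possibly some
closed loops of wire. Given a vector space $E$ and eight linear maps between
its tensor powers with the arities of the gates, a closed diagram has a
\emph{value}. It is obtained by contracting along the wires, each loop
contributing a factor $\dim E$.

A closed diagram is also a system of equations, with one unknown for each
wire and the evident equations for each gate. Its value on $E_n$ is the number
of solutions of this system in $\FF_{p^n}$.

\section{Categorical traces and transfer matrices}

\subsection{The main definition}
The categorical trace of a $1$-morphism $A\colon x\to x$ in a $2$-category is
the space $\ttr(A)$ of $2$-morphisms $1_x\Rightarrow A$, see \cite{GK}. We
apply this to the one-dimensional $2$-vector space. Its $1$-endomorphisms are
vector spaces, composed by tensor product, and its $2$-morphisms are linear
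maps. A vector space $V$ generates an action of the monoid of natural
numbers, with categorical character
$$
  n\longmapsto \ttr(V^{\otimes n})=\Hom(\CC,V^{\otimes n})=V^{\otimes n}.
$$

\begin{Def}
An \emph{intertwiner} from $V$ to $V'$ is a vector space $U$ together with a
linear map $R\colon U\otimes V\to V'\otimes U$. The induced map
$\ttr_n(R)$ of categorical traces is the composition
$$
  V^{\otimes n}\longrightarrow U\otimes V^{\otimes n}\otimes U^*
  \longrightarrow V'^{\otimes n}\otimes U\otimes U^*
  \longrightarrow V'^{\otimes n}
$$
of the coevaluation, $n$ successive applications of $R$, and the evaluation.
\end{Def}

This is the map used in \cite{GK} to define the joint trace, with the
quasi-inverse of an equivalence replaced by the dual $U^*$. Choose a basis
$(u_\alpha)$ of $U$, and define $R_{\alpha\beta}\colon V\to V'$ by
$R(u_\alpha\otimes v)=\sum_\beta R_{\alpha\beta}(v)\otimes u_\beta$. Then
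\begin{equation}\label{transfer-Eqn}
  \ttr_n(R)=\sum_{\alpha_1,\dots,\alpha_n}
  R_{\alpha_1\alpha_2}\otimes R_{\alpha_2\alpha_3}\otimes\dots\otimes
  R_{\alpha_n\alpha_1}.
\end{equation}
For $V=V'$ this is the transfer matrix of the lattice model with weights $R$.
The joint trace $\tr(\ttr_n(R)^m)$ is its partition function on the
$n\times m$ torus.

\subsection{The Master Conjecture}
Intertwiners from $V$ to $V'$ are the finite-dimensional modules over the
tensor algebra of $V\otimes V'^*$. Kontsevich's category $\mA$ has vector
spaces as objects, and $\Hom_\mA(V,V')$ is the Grothendieck group of these
modules. We allow complex coefficients in this group, which only weakens the
conjecture below. The composition and the tensor product of intertwiners
$(U,R)$ and $(U',R')$ have underlying space $U\otimes U'$ and matrix entries
$R'_{\alpha'\beta'}\circ R_{\alpha\beta}$ and
$R_{\alpha\beta}\otimes R'_{\alpha'\beta'}$, respectively.

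Formula \eqref{transfer-Eqn} is additive in short exact sequences and
compatible with both operations. Here and below, we identify
$(V^{\otimes n})^{\otimes k}$ with $(V^{\otimes k})^{\otimes n}$ by reordering
the factors. Thus $\ttr_n$ is a tensor functor from $\mA$ to vector spaces.
It extends to the Karoubi envelope $\Akar$, taking a pair $(V,e)$ with $e$
idempotent to the image of $\ttr_n(e)$.

\begin{Conj}[{Master Conjecture, \cite{Ko}}]\label{master-Conj}
For every prime $p$ there are a tensor functor $\Phi\colon\mC_p\to\Akar$ and
isomorphisms of tensor functors
$$
  \ttr_n\circ\,\Phi\cong\phi_n\qquad(n\ge1),
$$
under which the cyclic shift of tensor factors corresponds to the Frobenius.
\end{Conj}

We will not use the condition on the Frobenius.

\subsection{The width of a map}
Let $I\subseteq\{1,\dots,n\}$ be an interval with complement $I^c$. Regrouping
the factors gives $V^{\otimes n}=V^{\otimes I}\otimes V^{\otimes I^c}$.

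\begin{Def}
The \emph{width} $\wid(M)$ of a linear map
$M\colon V^{\otimes n}\to V'^{\otimes n}$ is the least $D$ such that for every
interval $I$ one can write
\begin{equation}\label{cut-Eqn}
  M=\sum_{\nu=1}^D A_\nu\otimes B_\nu,\qquad
  A_\nu\colon V^{\otimes I}\to V'^{\otimes I},\quad
  B_\nu\colon V^{\otimes I^c}\to V'^{\otimes I^c}.
\end{equation}
\end{Def}

Width is subadditive under sums and submultiplicative under composition.

\begin{Prop}\label{bounded-Prop}
For every morphism $u$ of $\mA$, the width of $\ttr_n(u)$ is bounded
independently of $n$.
\end{Prop}

\begin{proof}
By subadditivity we may assume that $u$ is an intertwiner $(U,R)$. Let
$I=\{i,\dots,j\}$, and fix the indices $\alpha_i$ and $\alpha_{j+1}$ in
\eqref{transfer-Eqn}, where $\alpha_{n+1}=\alpha_1$. Each remaining index
occurs only in factors belonging to $I$ or only in factors belonging to
$I^c$. The sum over the remaining indices therefore has the form
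$A\otimes B$. Hence $\wid(\ttr_n(R))\le(\dim U)^2$.
\end{proof}

\subsection{Local subspaces}
A subspace of $V^{\otimes n}$ will be called \emph{$I$-local} if it has the
form $V^{\otimes I}\otimes\xi$ for a vector $\xi\in V^{\otimes I^c}$. If $L$
is $I$-local, then so is the subspace $L^{\otimes k}$ of
$(V^{\otimes k})^{\otimes n}$. The width controls the rank of a map on local
subspaces from both sides.

\begin{Prop}\label{local-Prop}
Let $M\colon V^{\otimes n}\to V'^{\otimes n}$ be a linear map.

\noindent
{\rm(a)} If $L$ is $I$-local, then $\dim M(L)\le\wid(M)\,(\dim V')^{|I|}$.

\noindent
{\rm(b)} Let $\{1,\dots,n\}$ be partitioned into $m$ intervals. Then for one
of these intervals $I$ there is an $I$-local subspace $L$ with
$$
  \wid(M)\,\dim M(L)\ \ge\ (\operatorname{rank}M)^{1/m}.
$$
\end{Prop}

\begin{proof}
Put $D=\wid(M)$.

(a) By \eqref{cut-Eqn}, the image of $V^{\otimes I}\otimes\xi$ lies in the
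sum of the $D$ subspaces $V'^{\otimes I}\otimes B_\nu\xi$.

(b) For an interval $I$ of the partition, let $w_I$ be the maximum of
$\dim M(L)$ over all $I$-local $L$. For $\xi\in V^{\otimes I^c}$ and a linear
form $\eta$ on $V'^{\otimes I^c}$, consider the map
$$
  M_{\eta,\xi}\colon V^{\otimes I}\to V'^{\otimes I},\qquad
  v\mapsto(1\otimes\eta)M(v\otimes\xi).
$$
It has rank at most $w_I$. It equals $\sum_\nu\eta(B_\nu\xi)A_\nu$, so all
such maps are linear combinations of at most $D$ of them. The sum $Y_I$ of
their images therefore has dimension at most $Dw_I$.

By construction, the image of $M$ lies in $Y_I\otimes V'^{\otimes I^c}$. The
intersection of these $m$ subspaces is $\bigotimes_IY_I$, as one sees by
choosing a complement to each $Y_I$. Hence
$\operatorname{rank}M\le\prod_I(Dw_I)$, and we take the largest factor.
\end{proof}

\section{Examples}

The following two examples are not used in the proofs. They show that an
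obstruction must involve both the multiplication of the field and the
characteristic of the coefficients.

\subsection{The additive group}
Let $V$ be the space of functions on $\FF_p$. A normal basis identifies
$\FF_{p^n}$ with $\FF_p^n$, hence $E_n$ with $V^{\otimes n}$, and the
Frobenius with the cyclic shift. The gates $\Delta$, $\add$, $\del$ and their
transposes become $n$th tensor powers of the same gates for $\FF_p$. So these
six gates are induced by intertwiners with $\dim U=1$.

\subsection{Coefficients of characteristic $p$}\label{modp-Sec}
Replace $\CC$ by $\overline\FF_p$. Then all eight gates can be modeled, by a
construction in the spirit of \cite{Dw}. Put $q=p^n$, let $V$ have basis
$e_0,\dots,e_{p-1}$, and identify $V^{\otimes n}$ with the functions on
$\FF_q$ by
$$
  e_{a_0}\otimes\dots\otimes e_{a_{n-1}}\longmapsto
  x^{a_0+a_1p+\dots+a_{n-1}p^{n-1}}.
$$
The pullbacks $\add^t$, $\mul^t$ and $\del^t$ are the $n$th tensor powers of
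$$
  e_a\mapsto\sum_b\binom ab e_b\otimes e_{a-b},\qquad
  e_a\mapsto e_a\otimes e_a,\qquad 1\mapsto e_0 .
$$
The summation map $\del$ is $-(e_{p-1}^*)^{\otimes n}$.

For the pointwise product $\Delta^t$, let $U$ have a basis $u_0,u_1$ recording
a carry, and put
$$
  R(u_c\otimes e_a\otimes e_b)=e_r\otimes u_{c'},\qquad a+b+c=r+pc'.
$$
Then $\ttr_n(R)$ multiplies monomials, except that it produces an extra term
$x^0$ when the exponents add up to $q-1$. This term is removed by subtracting
the $n$th tensor power of the map that sends $e_a\otimes e_b$ to $e_0$ if
$a+b=p-1$ and to $0$ otherwise.

Finally, the function $1-(x-y)^{q-1}$, which represents
$\Delta\circ\del^t$, is a difference of two $n$th tensor powers. With this
copairing and the pairing $\del\circ\Delta^t$, the remaining three gates are
obtained from their transposes.

\section{Compressing tensor powers}\label{compress-Sec}

\subsection{The correspondence}
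We return to complex coefficients. Let $t\ge1$, and put
$$
  k=2^t,\qquad l=2t+3 .
$$
We index the coordinates $x_\omega$ of $\Aff^k$ by $\omega\in\{0,1\}^t$, and
write $\theta=(s,y,a_1,b_1,\dots,a_t,b_t)$ for the coordinates of
$\Aff^{l-1}$. Let $h_i$ be the map $y\mapsto a_iy+b_i$. As in \cite{Ni}, set
$$
  y_\omega=h_1^{\omega_1}\circ\dots\circ h_t^{\omega_t}(y),
$$
where $h_i^0$ is the identity. Let $g(x)=x^2$ if $p$ is odd, and $g(x)=x^3$
if $p=2$.

\begin{Def}\label{f-Def}
We let $f\colon\Aff^k\to\Aff^l$ be the morphism $f_Q$ of Section
\ref{gates-Sec}(b) for the polynomial
$$
  Q(x,\theta)=\sum_{\omega}\bigl(x_\omega y_\omega+s\,g(x_\omega)\bigr),
$$
and write $f_n=\phi_n(f)\colon E_n^{\otimes k}\to E_n^{\otimes l}$.
\end{Def}

\begin{Prop}\label{compress-Prop}
Let $W\subseteq E_n$ be a subspace of dimension $w\ge1$. If
$(24w^2)^{2k}\le p^n$, then $f_n$ is injective on $W^{\otimes k}$.
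\end{Prop}

For the rest of this section we write $F=\FF_{p^n}$ and $q=p^n$. The symbol
$\Av$ denotes the average over the indicated variables.

\subsection{Spread functions}

\begin{Def}
Let $\gamma>0$. A function $v\colon F\to\CC^N$ is \emph{$\gamma$-spread} if
$\|v(y)\|\le1$ for all $y$, and all eigenvalues of the Hermitian matrix
$\Av_y\,v(y)v(y)^*$ are at least $\gamma$.
\end{Def}

In particular, the values of a spread function span $\CC^N$.

Fix a nontrivial additive character $\psi$ of $F$. For $u\in E_n$ and
$s\in F$, put
$$
  u^s(y)=\sum_{x\in F}u(x)\,\psi\bigl(xy+s\,g(x)\bigr).
$$
The first lemma says that one of these transforms spreads out a given
subspace. Its fourth moment estimate is standard; compare the constructions
of mutually unbiased bases \cite{WF} and of four-wise independent random
variables \cite{ABI}.

\begin{Lem}\label{spread-Lem}
Let $u_1,\dots,u_w\in E_n$ be orthonormal. There are $s\in F$ and a
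$\frac1{12w^2}$-spread function $v\colon F\to\CC^w$ such that each $v(y)$ is a
scalar multiple of
$$
  \mathbf u^s(y)=\bigl(u_1^s(y),\dots,u_w^s(y)\bigr).
$$
\end{Lem}

\begin{proof}
By orthogonality of characters, $\Av_y\,\mathbf u^s(y)\mathbf u^s(y)^*$ is the
identity matrix for every $s$. For the same reason, a unit vector $u\in E_n$
satisfies
$$
  \Av_{s,y}|u^s(y)|^4=\sum u(x_1)u(x_2)\overline{u(x_3)u(x_4)},
$$
where the sum runs over the solutions of
$$
  x_1+x_2=x_3+x_4,\qquad g(x_1)+g(x_2)=g(x_3)+g(x_4).
$$
If $p$ is odd, or if $p=2$ and $x_1+x_2\ne0$, these equations give
$x_1x_2=x_3x_4$, so that $(x_3,x_4)$ is a permutation of $(x_1,x_2)$. In the
remaining case $x_1=x_2$ and $x_3=x_4$. So the four variables are equal in
pairs, in one of three ways. For each way, the absolute values of the terms
add up to at most $\|u\|^4=1$. Hence $\Av_{s,y}|u^s(y)|^4\le3$.

The Cauchy--Schwarz inequality now gives
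$\Av_{s,y}\|\mathbf u^s(y)\|^4\le3w^2$. Choose $s$ with
$\Av_y\|\mathbf u^s(y)\|^4\le3w^2$, and let $B$ be the set of $y$ with
$\|\mathbf u^s(y)\|^2>6w^2$. For every unit vector $c\in\CC^w$ we have
$$
  \frac1q\sum_{y\in B}|\langle\mathbf u^s(y),c\rangle|^2
  \le\frac{\Av_y\|\mathbf u^s(y)\|^4}{6w^2}\le\frac12 .
$$
Put $v(y)=0$ for $y\in B$, and $v(y)=\mathbf u^s(y)/\sqrt{6w^2}$ otherwise.
Then $\|v(y)\|\le1$ and $\Av_y|\langle v(y),c\rangle|^2\ge1/(12w^2)$.
\end{proof}

The second lemma is a matrix form of the hash mixing lemma of \cite{Ni}.

\begin{Lem}\label{hash-Lem}
Let $v\colon F\to\CC^N$ be $\gamma$-spread, and assume that
$q^{-1/2}\le\gamma^2/2$. Then there is a map $h(y)=ay+b$ with $a,b\in F$ such
that $y\mapsto v(y)\otimes v(h(y))$ is $(\gamma^2/2)$-spread.
\end{Lem}

\begin{proof}
We use the Hilbert--Schmidt norm on matrices. Put $G(y)=v(y)v(y)^*$ and
$\overline G=\Av_yG(y)$, so that $\|G(y)\|\le1$. For each $h$ we have
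$$
  \Av_y\,G(y)\otimes G(h(y))=\overline G\otimes\overline G+D_h,\qquad
  D_h=\Av_y\,G(y)\otimes\bigl(G(h(y))-\overline G\bigr).
$$
Let $(a,b)$ range over $F^2$. Since $F$ is a field, the pair $(h(y),h(y'))$ is
uniformly distributed on $F^2$ whenever $y\ne y'$. So the terms with $y\ne y'$
in the expansion of $\Av_h\|D_h\|^2$ vanish, and
$$
  \Av_h\|D_h\|^2=\frac1{q^2}\sum_y\|G(y)\|^2\;\Av_z\|G(z)-\overline G\|^2
  \le\frac1q .
$$
Choose $h$ with $\|D_h\|\le q^{-1/2}$. The eigenvalues of
$\overline G\otimes\overline G$ are at least $\gamma^2$, and the Hermitian
matrix $D_h$ has operator norm at most $\gamma^2/2$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{compress-Prop}}
Choose an orthonormal basis $u_1,\dots,u_w$ of $W$, and take $s$ and $v$ from
Lemma \ref{spread-Lem}. Put $\gamma_i=2(24w^2)^{-2^i}$. Then $v_0=v$ is
$\gamma_0$-spread, and $\gamma_i=\gamma_{i-1}^2/2$. The hypothesis gives
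$q^{-1/2}\le\gamma_i$ for all $i\le t$. By Lemma \ref{hash-Lem} we can choose
$h_1,\dots,h_t$ successively so that
$$
  v_i(y)=v_{i-1}(y)\otimes v_{i-1}(h_i(y))
$$
is $\gamma_i$-spread. We have $v_t(y)=\bigotimes_\omega v(y_\omega)$, and
these vectors span $(\CC^w)^{\otimes k}$ as $y$ varies. Each of them is a
multiple of $\bigotimes_\omega\mathbf u^s(y_\omega)$. So the latter vectors
span $(\CC^w)^{\otimes k}$ as well.

Let $T=\sum_{\mathbf i}c_{\mathbf i}\bigotimes_\omega u_{i_\omega}$ be an
element of $W^{\otimes k}$, where $\mathbf i=(i_\omega)$ runs over all
multi-indices. By \eqref{fQ-Eqn} and the definition of $Q$,
$$
  \sum_{z\in F}\psi(z)\,(f_nT)(\theta,z)
  =\sum_xT(x)\,\psi(Q(x,\theta))
  =\sum_{\mathbf i}c_{\mathbf i}\prod_\omega u^s_{i_\omega}(y_\omega).
$$
If $f_nT=0$, then the linear form on $(\CC^w)^{\otimes k}$ with coefficients
$c_{\mathbf i}$ vanishes on a spanning set. Hence $T=0$.\qed

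\section{The width of a finite field}

\subsection{The lower bound}
We can now prove the main theorem. Given $d\ge1$, choose $t$ and then an
integer $m\ge1$ such that
\begin{equation}\label{choice-Eqn}
  p^k>d^{\,l},\qquad p^m>d^{4k}.
\end{equation}
This is possible because $k=2^t$ and $l=2t+3$. Let $f$ be the correspondence
of Definition \ref{f-Def} for this $t$.

\begin{Thm}\label{main-Thm}
There is a number $n_0$, depending only on $p$, $d$, $t$ and $m$, with the
following property. Let $n\ge n_0$, let $V$ be a vector space of dimension
$d$, and let
$$
  \iota\colon E_n\to V^{\otimes n},\qquad \pi\colon V^{\otimes n}\to E_n
$$
be any linear maps with $\pi\iota=\id$. Put $P=\iota\pi$ and
$$
  \widetilde f=\iota^{\otimes l}\circ f_n\circ\pi^{\otimes k}\colon
  (V^{\otimes k})^{\otimes n}\to(V^{\otimes l})^{\otimes n}.
$$
Then
$$
  \wid(P)^k\,\wid(\widetilde f)\ \ge\ d^{-l}\bigl(p^k/d^{\,l}\bigr)^{n/m}.
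$$
\end{Thm}

\begin{Cor}\label{master-Cor}
Let $p$ be a prime and $\Phi\colon\mC_p\to\Akar$ a tensor functor. Then the
tensor functors $\ttr_n\circ\,\Phi$ and $\phi_n$ are isomorphic for at most
finitely many $n$. In particular, Conjecture \ref{master-Conj} fails for
every $p$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{main-Thm}]
By the second inequality in \eqref{choice-Eqn}, there is $n_0\ge m$ such that
\begin{equation}\label{n0-Eqn}
  (24d^2)^{2k}\,d^{4kn/m}\le p^n\qquad\text{for all }n\ge n_0 .
\end{equation}
Let $n\ge n_0$, and partition $\{1,\dots,n\}$ into $m$ intervals of length at
most $n/m+1$. The map $P$ has rank $p^n$. By Proposition \ref{local-Prop}(b),
there are an interval $I$ of the partition and an $I$-local subspace $L$ with
$\wid(P)\dim P(L)\ge p^{n/m}$. Put $W=\pi(L)$ and $w=\dim W$. Since $\iota$ is
injective, we get
\begin{equation}\label{lower-Eqn}
  \wid(P)\,w\ge p^{n/m}.
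\end{equation}

We have $1\le w\le\dim L\le d^{n/m+1}$. So $(24w^2)^{2k}\le p^n$ by
\eqref{n0-Eqn}, and $f_n$ is injective on $W^{\otimes k}$ by Proposition
\ref{compress-Prop}. The space
$$
  \widetilde f(L^{\otimes k})=\iota^{\otimes l}f_n(W^{\otimes k})
$$
therefore has dimension $w^k$. But $L^{\otimes k}$ is $I$-local, so
Proposition \ref{local-Prop}(a) gives
\begin{equation}\label{upper-Eqn}
  w^k\le\wid(\widetilde f)\,d^{\,l(n/m+1)}.
\end{equation}
Raise \eqref{lower-Eqn} to the $k$th power and insert \eqref{upper-Eqn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{master-Cor}]
Write $\Phi(\Aff^1)=(V,e)$. We may assume $V\ne0$. Choose $t$, $m$ and $f$ for
$d=\dim V$. Through the tensor structure of $\Phi$, the morphism $\Phi(f)$
becomes an element $u\in\Hom_\mA(V^{\otimes k},V^{\otimes l})$ with
$u=e^{\otimes l}\,u\,e^{\otimes k}$. Neither $e$ nor $u$ depends on $n$.

Suppose that $\phi_n\cong\ttr_n\circ\,\Phi$ as tensor functors. At $\Aff^1$ this
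gives an isomorphism $\iota$ of $E_n$ onto the image of $\ttr_n(e)$, with
$\ttr_n(u)\,\iota^{\otimes k}=\iota^{\otimes l}f_n$. Put
$\pi=\iota^{-1}\ttr_n(e)$. Composing with $\pi^{\otimes k}$, we find that the
two maps in Theorem \ref{main-Thm} are
$$
  P=\ttr_n(e),\qquad\widetilde f=\ttr_n(u).
$$
Their widths are bounded independently of $n$ by Proposition
\ref{bounded-Prop}. The lower bound of the theorem tends to infinity by
\eqref{choice-Eqn}. So $n$ is bounded.
\end{proof}

\begin{Rem}
Any map $(V^{\otimes k})^{\otimes n}\to(V^{\otimes l})^{\otimes n}$ has width
at most $d^{(k+l)n}$. Thus Theorem \ref{main-Thm} is optimal up to the base of
the exponential.
\end{Rem}

\subsection{Super vector spaces}
One can enlarge $\mA$ by letting $V$, $V'$ and $U$ be super vector spaces,
with $R$ even. The functors $\ttr_n$ are then defined using the sign rule, and
$\phi_n$ is regarded as purely even.

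\begin{Cor}\label{super-Cor}
Corollary \ref{master-Cor} also holds for this larger category.
\end{Cor}

\begin{proof}
We forget the gradings and check that the signs change widths by bounded
factors. All bases are taken to be homogeneous.

Let $\sigma$ be the parity operator of $V$. In \eqref{transfer-Eqn}, the sign
rule multiplies each term with $u_{\alpha_1}$ odd by $-\sigma^{\otimes n}$ on
the right. Treating the two parities of $u_{\alpha_1}$ separately, we obtain
$\wid(\ttr_n(R))\le2(\dim U)^2$.

The reordering $(V^{\otimes n})^{\otimes k}\to(V^{\otimes k})^{\otimes n}$
with signs differs from the one without signs by a diagonal involution $S_k$.
On a basis tensor with factors $v_{a,i}$, where $1\le a\le k$ and
$1\le i\le n$, it acts by $-1$ to the power
$$
  \sum_{a<b,\ i>j}|v_{a,i}|\,|v_{b,j}| .
$$
Let $I$ be an interval, and consider the terms in which exactly one of $i,j$
lies in $I$. Their sum depends on the factors in $I$ only through the $k$
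parities $\sum_{i\in I}|v_{a,i}|$. Hence $\wid(S_k)\le2^k$.

In the proof of Corollary \ref{master-Cor} we now have $P=\ttr_n(e)$ and
$\widetilde f=S_l\,\ttr_n(u)\,S_k$. Both still have bounded width.
\end{proof}

\subsection{Counting solutions}\label{count-Sec}
We return to ordinary vector spaces. For applications to point counting, one
does not need a functor $\Phi$. It would be enough to assign weights to the
gates so that each closed diagram, with every gate replaced by a ring of $n$
vertices, has the right partition function. This is impossible too.

\begin{Cor}\label{count-Cor}
Let $(V,e)$ be an object of $\Akar$, together with eight morphisms between its
tensor powers having the arities of the gates. For all sufficiently large $n$,
there is a closed diagram whose value on $\ttr_n(V,e)$ differs from its number
of solutions in $\FF_{p^n}$.
\end{Cor}

We will show that the values of closed diagrams determine the gates, by an
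argument of the kind used for Hopf algebras in \cite{DKS}. We need three
classical facts about the action of $GL(E)$ on a direct sum $\mathcal T$ of
spaces $\Hom(E^{\otimes a},E^{\otimes b})$.
\begin{enumerate}
\item The invariant polynomials on $\mathcal T$ are spanned by complete
contractions of tensor products of the components. This is the first
fundamental theorem, see \cite{Pr}.
\item Two points of $\mathcal T$ on which all invariants agree have
intersecting orbit closures \cite{MFK}.
\item Give $E$ a Hermitian product, and let $\tau\in\mathcal T$. If the
identity is a critical point of the function $A\mapsto\|A\cdot\tau\|^2$ on
$GL(E)$, then the orbit of $\tau$ is closed \cite{KN}.
\end{enumerate}

\begin{Lem}\label{rigid-Lem}
Let $E'$ be a vector space with eight linear maps having the arities of the
gates. If every closed diagram has the same value on $E'$ as on $E_n$, then
there is an isomorphism $E_n\to E'$ carrying the gates to these maps.
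\end{Lem}

\begin{proof}
The diagram consisting of one loop gives $\dim E'=\dim E_n$, so we may take
$E'=E_n$. The gates and the given maps are then two points $\tau,\tau'$ of a
space $\mathcal T$ as above. By (1) and (2), their orbit closures meet.

Let $H$ be a Hermitian operator on $E_n$, and let $H_a$ denote its action on
$E_n^{\otimes a}$ as a derivation. For
$M\colon E_n^{\otimes a}\to E_n^{\otimes b}$, the derivative of
$\|\exp(rH)\cdot M\|^2$ at $r=0$ is
$$
  2\tr(H_bMM^*)-2\tr(H_aM^*M).
$$
It changes sign when $M$ is replaced by $M^*$. The gates come in adjoint
pairs, so the derivative of $\|\exp(rH)\cdot\tau\|^2$ vanishes. The derivative
in skew-Hermitian directions vanishes by unitary invariance. By (3), the orbit
of $\tau$ is closed. It is therefore contained in the closure of the orbit of
$\tau'$.

The stabilizer of $\tau$ permutes the nonzero solutions of
$\phi_n(\Delta)v=v\otimes v$, which are the basis vectors $\delta_x$. So it is
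finite, and the orbit of $\tau$ has the dimension of $GL(E_n)$. Orbits in the
boundary of the orbit of $\tau'$ have smaller dimension. Hence $\tau$ and
$\tau'$ lie in the same orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count-Cor}]
We may assume $V\ne0$. Choose $t$, $m$ and $f$ for $d=\dim V$, and express $f$
in terms of gates as in Section \ref{gates-Sec}(b). The same expression in the
eight given morphisms defines a morphism
$u\colon(V,e)^{\otimes k}\to(V,e)^{\otimes l}$.

Suppose that for some $n$ all closed diagrams have the right values. Lemma
\ref{rigid-Lem} gives an isomorphism $\iota$ of $E_n$ onto the image of
$\ttr_n(e)$ that is compatible with the gates. Since $\ttr_n$ is a tensor
functor, $\ttr_n(u)\,\iota^{\otimes k}=\iota^{\otimes l}f_n$. As in the proof
of Corollary \ref{master-Cor}, this bounds $n$.
\end{proof}

\section{Further questions}\label{questions-Sec}

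\subsection{Partition functions}
Corollary \ref{count-Cor} concerns one set of weights serving for all systems
of equations. The two-dimensional Weil conjecture allows a separate model for
each correspondence and prescribes only traces, so our argument does not reach
it. A first step would be to allow super vector spaces in Corollary
\ref{count-Cor}. Lemma \ref{rigid-Lem} does not extend to them, since closed
diagrams do not see a summand of superdimension zero on which all gates
vanish.

\vskip .2cm

{\bf Question 1:} Does Corollary \ref{count-Cor} hold when $V$ is a super
vector space?

\subsection{Other coefficients and other $2$-categories}
Section \ref{compress-Sec} uses additive characters and positivity. By Section
\ref{modp-Sec}, some hypothesis on the coefficients is necessary. Also, the
categorical trace is defined in any $2$-category, while Proposition
\ref{bounded-Prop} is specific to $2$-vector spaces.

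\vskip .2cm

{\bf Question 2:} Does Corollary \ref{master-Cor} hold with coefficients in
$\overline\FF_\ell$ for a prime $\ell\ne p$?

\vskip .2cm

{\bf Question 3:} Is there an endofunctor $A$ of a smooth and proper dg
category over $\CC$ such that the Hochschild homology with coefficients in
$A^n$ is $E_n$ for all $n$, with all gates induced by linear combinations of
fixed intertwiners?

\end{document}
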